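# Local times of linear multifractional stable sheets: Lebesgue decomposition and sharp integrability for arbitrary time measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Peng and Xiao characterized when a linear multifractional stable sheet has a square-integrable local time. We determine the almost sure Lebesgue decomposition of the occupation measure of such a sheet with respect to an arbitrary finite time measure. We also give a necessary and sufficient condition, with a zero–one law, for the density to lie in $L^p$, $1<p<\infty$, and in more general Orlicz classes.

For Lebesgue time, put $Q(t)=\sum_l1/h_l(t)$. A local time exists if and only if $Q>d$ almost everywhere. It lies in $L^p$ if and only if $\int(Q-d)_+^{1-p}<\infty$. The known sufficient condition $\min Q>d$ for joint continuity is also necessary. The results hold for every stability index $\alpha\in(0,2]$.

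## 1. Introduction

### 1.1 Setting

Fix $\alpha\in(0,2]$, integers $N,d\ge1$, and $I=[\epsilon,T]^N$ with $0<\epsilon<T$. We write $|\cdot|$ for the maximum norm, $B_R=[-R,R]^d$, $\lambda$ for Lebesgue measure, and $\|f\|=(\int|f|^\alpha)^{1/\alpha}$.

Let $M=(M_1,\dots,M_d)$ consist of independent symmetric $\alpha$-stable random measures on $\mathbb R^N$, with $\mathbb Ee^{iM_k(f)}=e^{-\|f\|^\alpha}$. Let $H=(h_1,\dots,h_N):I\to[h_-,h_+]^N$, where $0<h_-\le h_+<1$. With $x_+^a=x^a\mathbf 1_{\{x>0\}}$, put
$$
\gamma(u,h;v)=(u-v)_+^{h-1/\alpha}-(-v)_+^{h-1/\alpha},\qquad
g_t(v)=\prod_{l=1}^N\gamma(t_l,h_l(t);v_l),\qquad X(t)=M(g_t).
$$
Up to a constant factor, $X$ is the linear multifractional stable sheet in the broad sense of [3]. We assume throughout that
$$
|H(s)-H(t)|\le C\rho(s,t)\quad(s,t\in I),\qquad\text{where }\rho(s,t)=\sum_{l=1}^N|s_l-t_l|^{h_l(t)}. \tag{H}
$$
The standing hypotheses $\mathcal H_1,\mathcal H_2$ of [3] are that $m_l\le h_l\le M_l$ for constants $m_l,M_l\in(0,1)$, and that
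$$|H(s)-H(t)|\le C\sum_l\min(|s_l-t_l|^{m_l},|s_l-t_l|^{M_l}).$$
They imply (H). Set
$$
Q(t)=\sum_{l=1}^N\frac1{h_l(t)},\qquad \sigma(s,t)=\|g_s-g_t\|.
$$

Lemma 4 shows that $\sigma\asymp\rho$, so $X$ is stochastically continuous. We work on the completed $\sigma$-field generated by $M$ and fix a jointly measurable version of $X$. Its paths need not be bounded. Constants $c,C$, and those implicit in $\asymp$, may depend on $\alpha,N,d,I,H$, but never on the time measure $\nu$ below.

### 1.2 Previous results

Conditions for the existence and joint continuity of local times were obtained by Ayache, Roueff and Xiao [1] for constant $H$, by Meerschaert, Wu and Xiao [9] for $\alpha=2$, and by Shen, Yu and Li [11] for $\alpha<2$. The best results we know for $X$ are those of Ding, Peng and Xiao. Under $\mathcal H_1,\mathcal H_2$:

* **[3, Theorem 2.4]** $X$ has a square-integrable local time on $I$ if and only if $Q\ge d$ on $I$ and $\int_I(Q-d)^{-1}dt<\infty$.
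* **[3, Theorem 3.1]** If $\min_IQ>d$, then $X$ has a jointly continuous local time on $I$.

The first theorem is phrased in [3] as an almost sure statement. Its proof decides whether $\mathbb E\int L^2dx$ is finite. When this expectation is infinite, the proof does not decide whether a local time exists, or whether it can be in $L^2$ pathwise. Continuity when $\min Q=d$ is also left undecided.

For general fields, Geman and Horowitz [4, §§21–22] give the classical $L^2$ criterion. They also give a sufficient condition for existence, which is $U<\infty$ a.e. in the notation below. For certain Gaussian fields in the critical dimension, covering arguments show that the range is Lebesgue null, which excludes local times. See Talagrand [12], Dalang, Mueller and Xiao [2], and Hakiki, Lee and Xiao [5]. Sharp Hölder conditions for Gaussian fields with constant indices and $Q>d$ are in Lee and Xiao [8].

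### 1.3 New results

Let $\nu\ne0$ be any finite Borel measure on $I$. Define its occupation measure and its potential by
$$
\mu=X_*\nu,\qquad U(t)=\int_I\sigma(s,t)^{-d}\,\nu(ds)\in(0,\infty].
$$
Put $L(x)=\liminf_{k\to\infty}\mu(x+B_{1/k})/\lambda(B_{1/k})\in[0,\infty]$. This function is jointly measurable in $(x,\omega)$. By the differentiation theorem for measures, the absolutely continuous and singular parts of $\mu$ are
$$
\mu_{\rm ac}=L\,dx=\mu|_{\{L<\infty\}},\qquad \mu_{\rm s}=\mu|_{\{L=\infty\}}. \tag{1}
$$
When $\mu_{\rm s}=0$, the function $L$ is the local time with respect to $\nu$.

Call $\Psi$ *moderate* if it is an increasing homeomorphism of $[0,\infty]$ with $\Psi(2x)\le A\Psi(x)$ for some $A$. Examples are $x^{p-1}$ with $p>1$, and $\log(1+x)$. These correspond to the classes $L^p$ and $L\log L$.

**Theorem 1.** *Assume* (H).

**(a)** *Almost surely,*
$$\mu_{\rm ac}=X_*(\nu|_{\{U<\infty\}}),\qquad \mu_{\rm s}=X_*(\nu|_{\{U=\infty\}}).$$

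**(b)** *For every moderate $\Psi$ there is a constant $C_\Psi$, independent of $\nu$, such that*
$$
C_\Psi^{-1}\int_I\Psi(U)\,d\nu\ \le\ \mathbb E\int_{\mathbb R^d}\Psi(L)\,d\mu\ \le\ C_\Psi\int_I\Psi(U)\,d\nu .
$$
*If $\int\Psi(U)\,d\nu=\infty$, then almost surely $\int_{B_R}\Psi(L)\,d\mu=\infty$ for some $R$.*

**(c)** *If $\sup_IU=\infty$, then almost surely $\mu$ has no locally bounded density.*

The absolute continuity of $X_*(\nu|_{\{U<\infty\}})$ and the expectation estimate for $\Psi(x)=x$ are classical. To our knowledge the rest is new for general $\nu$, even for fractional Brownian motion. In that case $U$ is a multiple of the Riesz potential $\int|s-t|^{-hd}\nu(ds)$. We do not claim a converse of (c) for general $\nu$.

For ordinary local times the criteria become explicit.

**Theorem 2.** *Assume* (H) *and let $\nu=\lambda|_I$. Put $\delta=\max(Q-d,0)$, with negative powers of $0$ equal to $\infty$.*

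**(a) Existence.** *Almost surely, the occupation measure of $\{Q>d\}$ is absolutely continuous and that of $\{Q\le d\}$ is singular. Thus almost surely, simultaneously for all Borel $J\subset I$, $X$ has a local time on $J$ if and only if $Q>d$ a.e. on $J$.*

**(b) Integrability.** *Let $1<p<\infty$. If $\int_I\delta^{1-p}dt<\infty$, then the local time exists and*
$$\mathbb E\int L^p\,dx\asymp_p\int_I\delta(t)^{1-p}\,dt .$$
*Otherwise, almost surely $X$ has no local time in $L^p_{\rm loc}(\mathbb R^d)$.*

**(c) Continuity.** *If $\min_IQ\le d$, then almost surely $X$ has no locally bounded local time on $I$. Hence the sufficient condition for joint continuity in* [3, Theorem 3.1] *is also necessary.*

Since $Q$ is continuous, the case $p=2$ of (b) contains [3, Theorem 2.4], now with pathwise necessity.

**Example.** Let $N=1$, $d\ge2$, $t_0\in I$, and $h(t)=1/(d+|t-t_0|^k)$ with $k\ge1/d$. Then (H) holds. The local time exists for every such $k$, although the condition of [3, Theorem 2.4] fails for $k\ge1$. It lies in $L^p$ exactly when $p<1+1/k$, and it is never continuous.

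**Method.** We first prove a two-sided local nondeterminism estimate valid for all $\alpha$ and for variable $H$. For the lower bounds, we smooth the occupation measure at a time-dependent scale chosen to cut the potential down to a prescribed level. The smoothed densities have controlled second moments, and their first moments remain large on every event of positive probability. The maximal theorem transfers this information to $L$. Testing divergence against an arbitrary event is the idea behind Jeulin's lemma [6].

## 2. Local nondeterminism

The first lemma uses the divide-and-differentiate induction familiar from the theory of exponential polynomials.

**Lemma 3.** *Given $n\ge0$ and $A>0$, there is $c>0$ such that*
$$
\int_{-1}^1\Big|(-z)_+^a-\sum_{j=1}^nc_j(1-\beta_jz)^{a_j}\Big|^\alpha dz\ge c
$$
*for all $a,a_j\in[-A,A]$, $\beta_j\in[0,1/4]$ and $c_j\in\mathbb R$.*

*Proof.* Let $\mathcal A(n,D,A)$ be the class of functions
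$$f(z)=\sum_{j=1}^nP_j(z)(1-\beta_jz)^{a_j},$$
with $a_j,\beta_j$ as above and polynomials $P_j$ of degree at most $D$. These functions are holomorphic on the complex disc $|z|<4$. We claim that, for $0<\eta\le1$,
$$
\sup_{|z|\le2}|f|\le C(n,D,A,\eta)\sup_{|z|\le\eta}|f|. \tag{2}
$$

We use induction on $n$, the case $n=0$ being trivial. Suppose $|f|\le1$ on $|z|\le\eta$, and put
$$
f_1=(1-\beta_nz)^{-a_n}f,\qquad f_2=(1-\beta_nz)^{a_n+D+1}f_1^{(D+1)}.
$$
The differentiation removes $P_n$. Leibniz's rule gives
$$f_2=\sum_{j<n}\widetilde P_j(z)(1-\beta_jz)^{a_j-D-1},\qquad \deg\widetilde P_j\le2D+1.$$
Thus $f_2\in\mathcal A(n-1,2D+1,A+D+1)$.

On $|z|\le2$ we have $1/2\le|1-\beta_nz|\le3/2$. By Cauchy's estimates, the derivatives of $f_1$ up to order $D+1$ are uniformly bounded on $|z|\le\eta/2$. Hence so is $f_2$. By induction, $f_2$, and therefore $f_1^{(D+1)}$, is uniformly bounded on $|z|\le2$. Taylor's formula at $0$ bounds $f_1$, and so $f$, on $|z|\le2$. This proves (2).

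Next, for $f\in\mathcal A(n,0,A)$,
$$
\sup_{|z|\le1}|f|^\alpha\le C\int_0^1|f|^\alpha dz. \tag{3}
$$
Otherwise there would be a sequence in this class with supremum $1$ on $|z|\le1$ and with the integrals tending to $0$. By (2) and Montel's theorem, a subsequence would converge locally uniformly in $|z|<2$. Its limit would be a nonzero holomorphic function vanishing on $(0,1)$, which is impossible.

Finally, let $e$ be the integral in the lemma and $f$ the sum appearing in it. Since $(-z)_+^a=0$ on $(0,1)$, we have $\int_0^1|f|^\alpha\le e$. By (3), $\int_{-1}^0|f|^\alpha\le Ce$. Therefore
$$(1+\alpha A)^{-1}\le\int_{-1}^0|z|^{a\alpha}dz\le Ce.\qquad\square$$

Part (i) of the next lemma is a form of *sectorial local nondeterminism*. This notion is due to Khoshnevisan and Xiao [7], and was developed for fractional Brownian and stable sheets in [13, 14]. Restricting the kernel to slabs follows [9, 3]. Our constant may depend on $n$.

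**Lemma 4.**

(i) *For $t,t^1,\dots,t^n\in I$ and real $c_1,\dots,c_n$,*
$$
\Big\|g_t-\sum_{j=1}^nc_jg_{t^j}\Big\|\ge c(n)\sum_{l=1}^N\min_j|t_l-t_l^j|^{h_l(t)} .
$$

(ii) *$\sup_I\|g_t\|<\infty$, and $\sigma\asymp\rho$ on $I\times I$.*

(iii) *Let $S(t,\eta)=\{v\in(0,2T)^N:\min_l|v_l-t_l|<\eta\}$. If $|s-t|\le\eta$, then*
$$\|(g_s-g_t)\mathbf 1_{S(t,\eta)}\|\ge c\,\sigma(s,t),$$
*with $c$ independent of $\eta$.*

*Proof.* (i) Fix $l$ and put $r=\frac{\epsilon}{4T}\min_j|t_l-t_l^j|\le\epsilon/4$. We may assume $r>0$. Consider the slab
$$S_l=\{v:\ |v_l-t_l|<r,\ \ 0<v_i<\epsilon/2\text{ for }i\ne l\}.$$
All coordinates are positive there, so the second term of $\gamma$ vanishes.

Freeze $v_i$ for $i\ne l$ and write $v_l=t_l+rz$, $-1<z<1$. With $a=h_l(t)-1/\alpha$, we have $g_t(v)=Kr^a(-z)_+^a$, where $K\ge c$ does not depend on $z$. If $t_l^j<t_l$, then $g_{t^j}=0$ on $S_l$. If $t_l^j>t_l$, then $g_{t^j}$ is, as a function of $z$, a multiple of
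$$(1-\beta_jz)^{h_l(t^j)-1/\alpha},\qquad \beta_j=r/(t_l^j-t_l)\le1/4.$$
Lemma 3, followed by integration over the frozen coordinates, gives
$$
\int_{S_l}\Big|g_t-\sum_jc_jg_{t^j}\Big|^\alpha dv\ge c(n)\,r^{a\alpha+1}=c(n)\,r^{\alpha h_l(t)}. \tag{4}
$$
Taking the maximum over $l$ proves (i).

(ii) The bound $\sigma\ge c\rho$ is (i) with $n=1$. For the upper bounds, consider the envelope
$$\sup_{h\in[h_-,h_+]}\big(|\gamma(1,h;v)|+|\partial_h\gamma(1,h;v)|\big).$$
It vanishes for $v>1$ and is locally bounded away from $0$ and $1$. Near $v_0\in\{0,1\}$ it is
$$O\big((1+|v-v_0|^{h_--1/\alpha})\,\big|\log|v-v_0|\big|\big).$$
At $-\infty$ it is $O(|v|^{h_+-1-1/\alpha}\log|v|)$. So it belongs to $L^\alpha(\mathbb R)$.

By translation, scaling and the pointwise mean value theorem, uniformly for $u,u'\in[\epsilon,T]$ and $h,h'\in[h_-,h_+]$,
$$
\|\gamma(u,h;\cdot)\|\le C,\qquad
\|\gamma(u,h;\cdot)-\gamma(u',h';\cdot)\|\le C\big(|u-u'|^h+|h-h'|\big).
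$$
The first bound gives $\sup\|g_t\|<\infty$. Telescoping the product defining $g_t$ gives $\sigma(s,t)\le C(\rho(s,t)+|H(s)-H(t)|)$. Now use (H).

(iii) Apply (4) with $n=1$, $t^1=s$ and $c_1=1$. Each $S_l$ is contained in $S(t,\eta)$, so the left side of (iii) is at least $c\rho(s,t)\ge c\sigma(s,t)$. $\square$

Put $\theta=\min(1,\alpha)$. Then $\sigma^\theta$ is a metric on $I$ inducing the usual topology.

## 3. Three tools

Let $Z\in\mathbb R^d$ have characteristic function $\exp(-\sum_k|\xi_k|^\alpha)$. Let $\varphi$ be its density, and put $\varphi_b(x)=b^{-d}\varphi(x/b)$. The one-dimensional factors of $\varphi$ are even, continuous, strictly positive, and at most $C(1+|x|)^{-1-\alpha}$. Moreover,
$$
\varphi_a*\varphi_b=\varphi_{(a^\alpha+b^\alpha)^{1/\alpha}},\qquad
\mathbb E\varphi_b(X(s)-X(t))\asymp(\sigma(s,t)+b)^{-d}. \tag{5}
$$
The maximal function $f^*=\sup_{b>0}\varphi_b*|f|$ is bounded by a constant times the iterated one-dimensional Hardy–Littlewood maximal function. Hence
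$$
\|f^*\|_{L^2}\le C\|f\|_{L^2}. \tag{6}
$$

### 3.1 A joint density bound

Define the grid $\Gamma(t^0,\dots,t^{j-1})=\prod_{l=1}^N\{t^0_l,\dots,t_l^{j-1}\}\subset I$. It has at most $j^N$ points. The volume argument below is in the spirit of Nolan [10].

**Lemma 5.** *For $t^0,\dots,t^n\in I$, $b_j>0$ and $y_j\in\mathbb R^d$,*
$$
\mathbb E\prod_{j=1}^n\varphi_{b_j}\big(X(t^j)-X(t^0)+y_j\big)
\le C_n\prod_{j=1}^n\ \sum_{z\in\Gamma(t^0,\dots,t^{j-1})}\big(\sigma(t^j,z)+b_j\big)^{-d}.
$$

*Proof.* For $\xi\in\mathbb R^n$ define $q(\xi)\ge0$ by
$$q(\xi)^\alpha=\Big\|\sum_j\xi_j(g_{t^j}-g_{t^0})\Big\|^\alpha+\sum_j|b_j\xi_j|^\alpha .$$
By Fourier inversion and independence of the coordinates of $X$, the expectation is at most $\big(\int_{\mathbb R^n}e^{-q^\alpha}d\xi\big)^d$.

Put $D_j=b_j+\min\{\sigma(t^j,z):z\in\Gamma(t^0,\dots,t^{j-1})\}$. Since
$$\sum_l\min_{i<j}|t^j_l-t_l^i|^{h_l(t^j)}=\min_{z\in\Gamma(t^0,\dots,t^{j-1})}\rho(z,t^j),$$
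Lemma 4 gives $q(\xi_1,\dots,\xi_j,0,\dots,0)\ge c_n|\xi_j|D_j$.

Let $K_j=\{\xi\in\mathbb R^j:q(\xi,0)\le1\}$. On $K_j$ we have $|\xi_j|\le C_n/D_j$. Since $q^\theta$ is subadditive, each slice of $K_j$ with $\xi_j$ fixed lies in a translate of $2^{1/\theta}K_{j-1}$. Thus $\lambda(K_j)\le C_nD_j^{-1}\lambda(K_{j-1})$, with $\lambda(K_0)=1$. By homogeneity of $q$,
$$\int e^{-q^\alpha}d\xi=C_n\lambda(K_n)\le C_n'\prod_jD_j^{-1}.$$
The lemma follows. $\square$

### 3.2 Truncating the potential

**Lemma 6.** *For every $\tau>0$ there is a continuous $r=r_\tau:I\to[0,\infty)$ with $\{r>0\}=\{U>\tau\}$ such that, for all $s,t\in I$,*
$$
\sigma(s,t)+r(s)\asymp\sigma(s,t)+r(t), \tag{7}
$$
$$
\int_I\big(\sigma(s,t)+r(s)\big)^{-d}\nu(ds)\asymp\min(U(t),\tau). \tag{8}
$$
*The constants do not depend on $\tau$ or $\nu$. In particular,*
$$
\int_{\{U\le\tau\}}\sigma(s,t)^{-d}\nu(ds)\le C_0\tau\qquad\text{for every }t\in I. \tag{9}
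$$

Inequality (9) is a form of Ugaheri's classical weak maximum principle.

*Proof.* Let $\varrho=\sigma^\theta$ and $u(t,x)=\int(\varrho(s,t)+x)^{-d/\theta}\nu(ds)$. As $x$ runs over $[0,\infty)$, $u(t,x)$ decreases continuously from $U(t)$ towards $0$, and it is finite for $x>0$. Let
$$x(t)=\min\{x\ge0:u(t,x)\le\tau\}.$$
Then $x(t)>0$ exactly when $U(t)>\tau$, and $u(t,x(t))=\min(U(t),\tau)$.

The triangle inequality gives $u(t',x+\varrho(t,t'))\le u(t,x)$. Hence $|x(t)-x(t')|\le\varrho(t,t')$, and so
$$\varrho(s,t)+x(t)\le2\big(\varrho(s,t)+x(s)\big).$$
With $r=x^{1/\theta}$, this gives (7) and then (8). Since $r=0$ on $\{U\le\tau\}$, (9) follows. $\square$

### 3.3 First moments on an arbitrary event

**Lemma 7.** *Let $G$ be an event with $\mathbb P(G)>0$, and let $C_1<\infty$. There are $c_G>0$ and $\tau_G<\infty$, depending on $G$ and $C_1$, with the following property.*

*Let $\nu'$ be a finite measure on $I$, let $t\in I$, and let $b:I\to(0,\infty)$ be Borel with $\inf b>0$. Put*
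$$
Y=\int\varphi_{b(s)}(X(s)-X(t))\,\nu'(ds),\qquad W=\int\big(\sigma(s,t)+b(s)\big)^{-d}\nu'(ds).
$$
*If $\mathbb EY^2\le C_1W^2$ and $W\ge\tau_G\nu'(I)$, then $\mathbb E[\mathbf 1_GY]\ge c_GW$. For $G=\Omega$ one can take $\tau_G=0$.*

*Proof.* The case $G=\Omega$ follows from (5). In general put $p=\mathbb P(G)$. For Borel $S\subset\mathbb R^N$, let $\mathcal F^S$ be the $\sigma$-field generated by the restriction of $M$ to the complement of $S$.

*Step 1. For every $\zeta>0$ there is $\zeta'>0$ such that, whenever $\lambda(S)\le\zeta'$, some $G'\in\mathcal F^S$ satisfies $\mathbb P(G\triangle G')\le\zeta$.*

Choose sets $A_1,\dots,A_k$ of finite measure and a bounded Lipschitz function $\phi$ with
$$\mathbb E\big|\mathbf 1_G-\phi(M(A_1),\dots,M(A_k))\big|\le\zeta/4.$$
Put $\chi=\phi(M(A_1\setminus S),\dots,M(A_k\setminus S))$. Each $M(A_i\cap S)$ has the law of $\lambda(A_i\cap S)^{1/\alpha}Z$. Hence $\mathbb E|\mathbf 1_G-\chi|\le\zeta/2$ for all $S$ of sufficiently small measure. Take $G'=\{\chi>1/2\}$.

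*Step 2. There is $a=a(p)>0$, independent of $\eta$, with the following property. If $S=S(t,\eta)$, $G'\in\mathcal F^S$, $\mathbb P(G')\ge p/2$, $|s-t|\le\eta$ and $b>0$, then*
$$
\mathbb E\big[\mathbf 1_{G'}\varphi_b(X(s)-X(t))\big]\ge a\,(\sigma(s,t)+b)^{-d}. \tag{10}
$$

Let $f=g_s-g_t$ and $\beta=(b^\alpha+\|f\mathbf 1_S\|^\alpha)^{1/\alpha}$. By Lemma 4(iii), $\beta\asymp\sigma(s,t)+b$. Since $M(f\mathbf 1_S)$ is independent of $\mathcal F^S$,
$$
\mathbb E[\varphi_b(M(f))\mid\mathcal F^S]=\beta^{-d}\varphi\big(M(f\mathbf 1_{S^c})/\beta\big).
$$
We have $\|f\mathbf 1_{S^c}\|\le C\beta$. So there is $R=R(p)$ such that the argument of $\varphi$ lies in $B_R$ with probability at least $1-p/4$. The left side of (10) is therefore at least $\frac p4\beta^{-d}\min_{B_R}\varphi$.

*Step 3. Conclusion.* Choose $\zeta\in(0,p/2]$ with $\sqrt{C_1\zeta}\le a/4$. Since $\lambda(S(t,\eta))\le2N\eta(2T)^{N-1}$, we can choose $\eta\in(0,1]$, independent of $t$, so that Step 1 applies to $S(t,\eta)$. Let $G'$ be the resulting event.

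The points with $|s-t|>\eta$ contribute at most $C\eta^{-d}\nu'(I)$ to $W$. This is at most $W/2$ if $\tau_G=2C\eta^{-d}$. By (10) and the Cauchy–Schwarz inequality,
$$
\mathbb E[\mathbf 1_GY]\ge\mathbb E[\mathbf 1_{G'}Y]-\sqrt{\zeta\,\mathbb EY^2}\ge\frac{aW}2-\frac{aW}4.\qquad\square
$$

## 4. Upper bounds

**Proposition 8.** *Let $n\ge1$ be an integer with $\int U^nd\nu<\infty$. Then almost surely $\mu\ll\lambda$, and*
$$\mathbb E\int L^{n+1}dx\le C_n\int U^nd\nu.$$

*Proof.* We have $\mathbb E\int(\varphi_b*\mu)^{n+1}dx=\int J_b\,d\nu^{\otimes(n+1)}$, where
$$
J_b(t^0,\dots,t^n)=\mathbb E\int\prod_{j=0}^n\varphi_b(X(t^j)-x)\,dx
=\int\varphi_b(y)\,\mathbb E\prod_{j=1}^n\varphi_b(X(t^j)-X(t^0)+y)\,dy .
$$
The function $J_b$ is symmetric. At the cost of a factor $n+1$, we may therefore restrict the integral to tuples with $U(t^j)\le U(t^0)$ for all $j$.

Apply Lemma 5 and integrate in the order $t^n,\dots,t^1$. By (9) with $\tau=U(t^0)$, the integration in $t^j$ contributes at most $j^NC_0U(t^0)$. Here we use that (9) holds at every point of $I$, in particular at the grid points. Thus
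$$\sup_{b>0}\mathbb E\int(\varphi_b*\mu)^{n+1}dx\le C_n\int U^nd\nu.$$

By Fatou's lemma, $\liminf_k\int(\varphi_{1/k}*\mu)^{n+1}dx$ has expectation at most the same bound, and so is almost surely finite. By weak compactness, $\mu$ then has a density in $L^{n+1}$, and $\int L^{n+1}dx$ is at most this lower limit. $\square$

**Absolute continuity in Theorem 1(a).** The potential of a restriction of $\nu$ is at most $U$. Apply Proposition 8 to $\nu|_{\{U\le k\}}$ for each $k\in\mathbb N$. It follows that $X_*(\nu|_{\{U<\infty\}})$ is almost surely absolutely continuous.

**The upper bound in Theorem 1(b).** We may assume $\int\Psi(U)d\nu<\infty$. Then $U<\infty$ $\nu$-a.e., so $\mu=L\,dx$ almost surely. Fix $n$ with $2^n\ge2A$, where $A$ is the doubling constant of $\Psi$.

We split as in the Marcinkiewicz interpolation theorem. For $\tau>0$, write $L=L'+L''$, where $L'$ and $L''$ are the densities of $X_*(\nu|_{\{U\le\tau\}})$ and $X_*(\nu|_{\{U>\tau\}})$. Considering which summand is larger gives
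$$L\mathbf 1_{\{L>2\tau\}}\le2\tau^{-n}(L')^{n+1}+2L''.$$
By Proposition 8 and $\int L''dx=\nu(U>\tau)$,
$$
\mathbb E\,\mu(L>2\tau)\le C_n\int\min(1,U/\tau)^n\,d\nu .
$$
Integrate this against $d\Psi(\tau)$. The left side becomes $\mathbb E\int\Psi(L/2)\,d\mu\ge A^{-1}\mathbb E\int\Psi(L)\,d\mu$. On the right side use
$$
\int_0^\infty\min(1,u/\tau)^n\,d\Psi(\tau)\le\Psi(u)+\sum_{j\ge0}2^{-jn}\Psi(2^{j+1}u)\le(1+2A)\Psi(u).
$$
This proves the upper bound. $\square$

## 5. Lower bounds

### 5.1 Smoothing at level $\tau$

Fix $\tau>0$ and $r_0>0$, and let $r=r_\tau$ be as in Lemma 6. Put
$$
\tilde r=r+r_0,\qquad b(s,t)=\big(\tilde r(s)^\alpha+\tilde r(t)^\alpha\big)^{1/\alpha},\qquad F=\{r>r_0\}\subset\{U>\tau\}.
$$
For $t\in F$, (7) gives $\sigma(s,t)+b(s,t)\le C(\sigma(s,t)+r(s))$. By (8), there is $c_0>0$, independent of $\tau,r_0,\nu$, such that
$$
\int_I\big(\sigma(s,t)+b(s,t)\big)^{-d}\nu(ds)\ge c_0\tau\qquad(t\in F). \tag{11}
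$$
Set $\Theta=\max(2,2C_0/c_0)$, and define
$$
V=\{U>\tau/\Theta\},\qquad Y(t)=\int_V\varphi_{b(s,t)}(X(s)-X(t))\,\nu(ds).
$$

**Proposition 9.** *The following hold with constants independent of $\tau$, $r_0$ and $\nu$.*

(i) *$\mathbb EY(t)^2\le C\tau^2$ for all $t\in I$.*

(ii) *For each event $G$ of positive probability there are $c_G>0$ and $\tau_G<\infty$ such that $\mathbb E[\mathbf 1_GY(t)]\ge c_G\tau$ whenever $t\in F$ and $\tau\ge\tau_G\nu(I)$. One can take $\tau_\Omega=0$.*

(iii) *For every $K>0$,*
$$\mathbb E\int_V\mathbf 1_{\{L(X(t))\le K\}}Y(t)\,\nu(dt)\le C\sqrt{K\tau}\;\nu(V).$$

*Proof.* (i) Since $b(s,t)\ge r(s)$, Lemma 5 with $n=2$ gives
$$
\mathbb EY(t)^2\le C\int\big(\sigma(s,t)+r(s)\big)^{-d}\sum_{z\in\Gamma(t,s)}\int\big(\sigma(s',z)+r(s')\big)^{-d}\nu(ds')\,\nu(ds).
$$
Apply (8) twice.

(ii) By (9), the set $I\setminus V$ contributes at most $C_0\tau/\Theta\le c_0\tau/2$ to (11). So the integral over $V$ is at least $c_0\tau/2$. By (i), Lemma 7 applies to $\nu'=\nu|_V$ with a fixed $C_1$. This gives (ii), after renaming the constants.

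(iii) Put $\Phi(x)=\int_V\varphi_{\tilde r(s)}(x-X(s))\,\nu(ds)$. The convolution identity in (5) gives
$$
Y(t)=(\varphi_{\tilde r(t)}*\Phi)(X(t))\le\Phi^*(X(t)),\qquad \int\Phi^2dx=\int_VY\,d\nu .
$$
By (i), $\mathbb E\|\Phi\|_{L^2}^2\le C\tau\nu(V)$. By (1), $\mu|_{\{L\le K\}}\le K\lambda$. The Cauchy–Schwarz inequality and (6) now give, pathwise,
$$
\int_V\mathbf 1_{\{L(X(t))\le K\}}Y(t)\,\nu(dt)
\le\nu(V)^{1/2}\Big(\int_{\{L\le K\}}(\Phi^*)^2d\mu\Big)^{1/2}
\le C\sqrt{K\nu(V)}\,\|\Phi\|_{L^2}.
$$
Take expectations. $\square$

### 5.2 Singularity: end of the proof of Theorem 1(a)

Let $\nu'=\nu|_{\{U=\infty\}}$, assumed nonzero, and let $U'$ be its potential. We first check that $U'=\infty$ $\nu'$-a.e.

For $K>0$ put $J=\{U=\infty,\ U'\le K\}$. By (9) applied to $\nu'$, the potential of $\nu|_J$ is at most $C_0K$ everywhere. By symmetry of $\sigma$,
$$\int_JU\,d\nu\le C_0K\nu(I)<\infty.$$
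Since $U=\infty$ on $J$, we get $\nu(J)=0$.

Replacing $\nu$ by $\nu'$, we may therefore assume $U=\infty$ $\nu$-a.e. We must show that $\mu$ is almost surely singular.

For $k\in\mathbb N$ apply the construction of §5.1 with $\tau=k$, obtaining $Y_k,F_k,V_k$. The set $V_k$ has full measure. Since $r_k>0$ $\nu$-a.e., we can choose $r_0$ so that $\nu(I\setminus F_k)\le2^{-k}$. By the Borel–Cantelli lemma, $\nu$-a.e. $t$ lies in $F_k$ for all large $k$.

Fix $K$ and put $G_t=\{L(X(t))\le K\}$. Fatou's lemma and Proposition 9(iii) give
$$
\int\liminf_{k\to\infty}k^{-1}\mathbb E[\mathbf 1_{G_t}Y_k(t)]\,\nu(dt)\le\lim_{k\to\infty}C\sqrt{K/k}\;\nu(I)=0 .
$$
By Proposition 9(ii), the integrand is strictly positive at $\nu$-a.e. $t$ with $\mathbb P(G_t)>0$. Hence $\mathbb P(G_t)=0$ for $\nu$-a.e. $t$. By Fubini's theorem, $\mathbb E\mu(L\le K)=0$. Let $K\to\infty$ and use (1). $\square$

### 5.3 End of the proof of Theorem 1(b)

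For $k\in\mathbb Z$ put
$$m_k=\nu(U>\Theta^k),\qquad w_k=\Psi(\Theta^{k+1})-\Psi(\Theta^k).$$
Telescoping gives
$$
\Psi(x)\le\sum_kw_k\mathbf 1_{\{x>\Theta^k\}}\le\Psi(\Theta x)\qquad(0\le x\le\infty). \tag{12}
$$
Choose $A_1$ with $\Psi(\Theta x)\le A_1\Psi(x)$ for all $x$, and put $\Lambda=2A_1+1$. Call $k$ *good* if $m_{k-1}\le\Lambda m_k$.

*Step 1. Good levels carry a fixed share of the integral.* The sum $S_j=\sum_{k\le j}w_km_k$ is at most $\Psi(\Theta^{j+1})\nu(I)$, so it is finite. If $k\le j$, then on $\{\Theta^{k-1}<U\le\Theta^k\}$ we have $\sum_{i\le j}w_i\mathbf 1_{\{U>\Theta^i\}}=\Psi(\Theta^k)$. Hence
$$S_j\ge\sum_{k\le j}\Psi(\Theta^k)(m_{k-1}-m_k).$$
If $k$ is not good, then
$$w_km_k\le A_1\Psi(\Theta^k)m_k\le\tfrac12\Psi(\Theta^k)(m_{k-1}-m_k).$$
So these indices contribute at most $S_j/2$ to $S_j$. Letting $j\to\infty$ and using (12), we obtain
$$
\sum_{k\text{ good}}w_km_k\ge\tfrac12\int\Psi(U)\,d\nu . \tag{13}
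$$

*Step 2. A distributional inequality at good levels.* Fix an event $G$ with $\mathbb P(G)>0$. We claim that there are $\kappa,c>0$ and $R\in\mathbb N$, depending on $G$ and $\Lambda$ but not on $\nu$ or $k$, such that
$$
\mathbb E\big[\mathbf 1_G\,\mu(B_R\cap\{L>\kappa\Theta^k\})\big]\ge c\,m_k \tag{14}
$$
for all good $k$ with $\Theta^k\ge\tau_G\nu(I)$.

We may assume $m_k>0$. Apply §5.1 with $\tau=\Theta^k$, choosing $r_0$ so small that $\nu(F)\ge m_k/2$. We also have $\nu(F)\le m_k$, $F\subset V$, and $\nu(V)=m_{k-1}\le\Lambda m_k$.

Put $\pi_R=\sup_{t\in I}\mathbb P(|X(t)|>R)$. By Lemma 4(ii), $\pi_R\to0$ as $R\to\infty$. Split $F$ into the points with $L(X(t))\le\kappa\tau$, the remaining points with $|X(t)|>R$, and the rest. Let $e$ denote the left side of (14). Proposition 9 and the Cauchy–Schwarz inequality give
$$
\tfrac12c_G\tau m_k\le\mathbb E\Big[\mathbf 1_G\int_FY\,d\nu\Big]
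\le C\Lambda\sqrt\kappa\,\tau m_k+C\sqrt{\pi_R}\,\tau m_k+C\tau\sqrt{m_k\,e}.
$$
Choose $\kappa$ and $R$ with $C\Lambda\sqrt\kappa+C\sqrt{\pi_R}\le c_G/4$. This proves (14).

*Step 3. Summation.* Multiply (14) by $w_k$ and sum. By (12) and the doubling property of $\Psi$,
$$
\mathbb E\Big[\mathbf 1_G\int_{B_R}\Psi(L)\,d\mu\Big]\ge c(G,\Psi)\sum_{\substack{k\text{ good}\\ \Theta^k\ge\tau_G\nu(I)}}w_km_k . \tag{15}
$$
For $G=\Omega$ we have $\tau_G=0$, so (13) and (15) give the lower bound in (b).

Now suppose $\int\Psi(U)d\nu=\infty$. Every $S_j$ is finite, so by (13) the right side of (15) is infinite for every $G$ of positive probability.

Suppose that, with positive probability, $\int_{B_R}\Psi(L)d\mu<\infty$ for all $R\in\mathbb N$. We can then choose finite constants $K_R$ so that
$$G=\Big\{\int_{B_R}\Psi(L)\,d\mu\le K_R\text{ for all }R\in\mathbb N\Big\}$$
has positive probability. For this $G$ the left side of (15) is finite, a contradiction. $\square$

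### 5.4 Proof of Theorem 1(c)

For $0<b\le1$ let
$$u_b=\max_{t\in I}\int(\sigma(s,t)+b)^{-d}\nu(ds),$$
and let $t_b$ attain the maximum. By monotone convergence, $u_b\to\sup U=\infty$ as $b\to0$. Put
$$Y_b=\int\varphi_b(X(s)-X(t_b))\,\nu(ds).$$
Lemma 5 gives $\mathbb EY_b^2\le Cu_b^2$.

Suppose that $\mu$ has a locally bounded density with positive probability. Choose finite constants $K_R$ so that
$$G=\{\mu|_{B_R}\le K_R\lambda\text{ for all }R\in\mathbb N\}$$
has positive probability. By Lemma 7, $\mathbb E[\mathbf 1_GY_b]\ge c_Gu_b$ for all small $b$.

Write $Y_b=Y'+Y''$, where $Y'$ is the contribution of the points $s$ with $|X(s)-X(t_b)|\le R$. On $G\cap\{|X(t_b)|\le R\}$ we have $Y'\le K_{2R}$. Hence
$$\mathbb E[\mathbf 1_GY']\le K_{2R}+C\sqrt{\pi_R}\,u_b.$$

In $Y''$, some coordinate of $X(s)-X(t_b)$ exceeds $R$ in absolute value. The corresponding one-dimensional factor of $\varphi_b$ is then at most $C/R$. The other $d-1$ factors are independent, and each has mean at most $C(\sigma(s,t_b)+b)^{-1}$. Since $\sigma+b$ is bounded, $\mathbb EY''\le Cu_b/R$. Altogether,
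$$c_Gu_b\le K_{2R}+C\big(\sqrt{\pi_R}+R^{-1}\big)u_b .$$
Fix $R$ so that the coefficient of $u_b$ on the right is at most $c_G/2$, and let $b\to0$. This is a contradiction. $\square$

## 6. Proof of Theorem 2

Let $\nu=\lambda|_I$ and $0<r\le1$. The set $\{s:\rho(s,t)\le r\}$ contains the box centred at $t$ with half-sides $(r/N)^{1/h_l(t)}$. It is contained in the box with half-sides $r^{1/h_l(t)}$. Therefore, uniformly in $t\in I$ and $0<r\le1$,
$$\lambda\{s\in I:\rho(s,t)\le r\}\asymp r^{Q(t)}.$$
By Lemma 4(ii) and the layer-cake formula,
$$
U(t)\asymp\int_0^\infty r^{-d-1}\lambda\{s\in I:\rho(s,t)\le r\}\,dr
\asymp1+\int_0^1r^{Q(t)-d-1}dr\asymp\frac1{\delta(t)} .
$$
The last step uses $\delta\le N/h_-$. All these expressions are infinite exactly when $Q(t)\le d$.

Part (a) now follows from Theorem 1(a). The simultaneous statement holds because a measure dominated by an absolutely continuous measure is absolutely continuous, and one dominated by a singular measure is singular.

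Part (b) follows from Theorem 1(a) and (b) with $\Psi(x)=x^{p-1}$.

If $\min_I Q\le d$, then $\sup_I U=\infty$, and part (c) follows from Theorem 1(c). $\square$
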